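\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[A short proof of the structure theorem]
{$K3$ surfaces with involution, theta-characteristics, and analytic torsion:
a short proof of Yoshikawa's structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshikawa showed that his torsion invariant of $K3$ surfaces with involution factors into a Borcherds lift and Igusa's Siegel modular form when the invariant lattice has rank $>10$, or rank $10$ and parity $1$. We give a short proof. Its main step is a uniform argument, using one anticanonical divisor on the quotient surface, that a very general fixed curve has no vanishing theta constant. This replaces the classification of log del Pezzo surfaces of index two and the study of their equations.
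\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the invariant $\tau_M$ defined by Yoshikawa in \cite{Y1}. We begin with its definition and with the two automorphic forms that compute it.

A \emph{$2$-elementary $K3$ surface} $(X,\iota)$ is a $K3$ surface with an anti-symplectic holomorphic involution. Its \emph{type} is the invariant lattice $M\subset H^2(X,\Z)\cong\mathbb L_{K3}$, which is primitive, $2$-elementary and Lorentzian. Let $r,l,\delta$ be the rank, length and parity of $M$ (Sect.\,\ref{s:1}), and put
$$
\Lambda=M^\perp,\qquad g=(22-r-l)/2,\qquad k=(r-l)/2 .
$$
Let $C_i$ be the components of the fixed curve $X^\iota$, and let $\kappa$ be an invariant Ricci-flat K\"ahler form. In terms of the equivariant analytic torsion of $X$ and the analytic torsion of the $C_i$,
$$
\tau_M(X,\iota)={\rm Vol}(X,\tfrac{\kappa}{2\pi})^{\frac{14-r}{4}}\,\tau_{\Z_2}(X,\kappa)(\iota)
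\prod_i{\rm Vol}(C_i,\tfrac{\kappa}{2\pi})\,\tau(C_i,\kappa).
$$
This number does not depend on $\kappa$ \cite{Y1}, so it is a function of the period $\overline\varpi_M(X,\iota)$.

The first automorphic form is a Borcherds lift. Let $\eta$ be the Dedekind function and $\theta(\tau)=\sum_{n\in\Z}q^{n^2}$, $q=e^{2\pi i\tau}$. With $\rho$ the Weil representation of $\Lambda$ (Sect.\,\ref{s:6}), put
\begin{equation}\label{e:F}
\phi(\tau)=\frac{\eta(2\tau)^8\,\theta(\tau)^{r-10}}{\eta(\tau)^8\eta(4\tau)^8},
\qquad
F_\Lambda=\sum_{h\in M\Gamma_0(4)\backslash Mp_2(\Z)}\phi|_h\;\rho(h^{-1})\,\e_0 .
\end{equation}
Its lift is denoted by $\Psi_\Lambda(\cdot,F_\Lambda)$. The second form is Igusa's product $\chi_g$ of all even theta constants of genus $g$, with $\chi_0=1$. It is evaluated at the period $\varOmega(X^\iota)$ of the fixed curve. We write $\|\cdot\|$ for Petersson norms. Our aim is to reprove the main theorem of \cite{Y2}.

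\begin{theorem}[Yoshikawa]\label{t:main}
Let $M\subset\mathbb L_{K3}$ be a primitive $2$-elementary Lorentzian sublattice with
\begin{equation}\tag{$*$}
r>10\qquad\text{or}\qquad(r,\delta)=(10,1).
\end{equation}
Then there is a constant $C_M>0$ such that all $(X,\iota)$ of type $M$ satisfy
$$
\tau_M(X,\iota)^{-2^{g+1}(2^g+1)}
=C_M\,\|\Psi_\Lambda(\overline\varpi_M(X,\iota),F_\Lambda)\|^{2^g}\,\|\chi_g(\varOmega(X^\iota))\|^{16}.
$$
\end{theorem}

We keep Yoshikawa's plan, which is to apply $dd^c\log$ to both sides. The chief difficulty in this plan is to show that $\chi_g(\varOmega(X^\iota))$ is not identically zero. In \cite[Sect.\,3]{Y2} this is done separately for $g=3,4,5$. That proof passes to log del Pezzo surfaces of index two \cite{AN}, takes their equations from Nakayama's classification \cite{Na}, derives projective models of the fixed curves, and then applies results special to each genus. We use the following statement instead.

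\begin{theorem}[cf.\ Theorem~\ref{t:theta}]\label{t:intro}
Assume $(*)$. If $\iota$ acts trivially on ${\rm Pic}(X)$, then every theta-characteristic $L$ on $X^\iota$ has $h^0(L)\le1$.
\end{theorem}

The proof has no cases, and it needs only Riemann--Roch and a vanishing theorem on surfaces. Two sections of $L$ give a non-reduced anticanonical divisor on $X/\iota$. A parity count on this divisor shows that $X^\iota\sim2D$ with $h^0(D)\ge2$. The divisibility forces $\delta=0$, and the two sections of $D$ force $r\le10$. So the argument also accounts for the shape of $(*)$.

There are two further savings. We find the degenerations of the fixed curve from the vanishing cycle and a determinant, in place of the elementary modifications of \cite[Sect.\,2]{Y2}. We then estimate one plurisubharmonic function along each component of the discriminant separately. As a result we need neither the description of the period map of the fixed curve on the discriminant, nor the orbits of roots and the $K3$-graph \cite{FK}, nor any table of lattices.

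No result of \cite{Y2} is assumed. Like that paper, we start from the theorems of Nikulin and Borcherds and from general results of \cite{Y1,Y3}. They are stated as Theorems~\ref{t:Nik}, \ref{t:family}, \ref{t:tau} and \ref{t:Bor}. The computations in Sects.\,\ref{s:4} and \ref{s:6} are condensed from \cite{Y2}, where they are credited to Mumford \cite{Mu} and to Borcherds and Scheithauer \cite{B2,Sc}. The use of an irreducible boundary for $r\ge18$ also comes from \cite{Y2}.

Ma and Yoshikawa \cite{MY}, building on \cite{Y2}, later determined $\tau_M$ for all $M$. Their work is the closest to Theorem~\ref{t:intro}. For $\delta=1$ they locate the vanishing theta constants of bi-anticanonical curves on del Pezzo surfaces (the case $k=0$) and proceed by induction on $k$, and they treat $\delta=0$ separately. The expression $b^2-ac$ in Step~1 of our argument is familiar from the classical link between theta-characteristics and symmetric determinants; see \cite{Be}.

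Sects.\,\ref{s:1} and \ref{s:2} set up lattices, $2$-elementary $K3$ surfaces and their degenerations. Sect.\,\ref{s:3} proves Theorem~\ref{t:intro}. Sects.\,\ref{s:4}, \ref{s:5} and \ref{s:6} treat $\chi_g$, $\tau_M$ and $\Psi_\Lambda$ in turn, and Sect.\,\ref{s:7} proves Theorem~\ref{t:main}. The Appendix contains a lemma on lattices of small rank.

\section{Lattices and modular varieties}\label{s:1}

An even lattice $L$ is \emph{$2$-elementary of length $l$} if $A_L=L^\vee/L\cong(\Z/2\Z)^l$. Its \emph{parity} is $0$ if $x^2\in\Z$ for all $x\in L^\vee$, and is $1$ otherwise. The lattice $\Lambda$ has signature $(2,20-r)$ and the same length and parity as $M$ \cite{N1}. Note that
\begin{equation}\label{e:gk}
2g={\rm rk}\,\Lambda-l,\qquad g-1-k=10-r .
\end{equation}
Let ${\bf 1}\in A_\Lambda$ be the element with $\langle\gamma,{\bf 1}\rangle\equiv\gamma^2\bmod\Z$ for all $\gamma\in A_\Lambda$. It is zero exactly when $\delta=0$.

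A \emph{root} is a vector $d\in\Lambda$ with $d^2=-2$, and $s_d$ is its reflection. Let $\Delta''$ be the set of roots with $d/2\in\Lambda^\vee$, and $\Delta'$ the set of all other roots. If $g=0$, then $\Lambda=2\Lambda^\vee$ and $\Delta'=\emptyset$.

Let $\Omega$ be a component of $\{[x]\in\PP(\Lambda\otimes\C);\ x^2=0,\ \langle x,\bar x\rangle>0\}$, with stabilizer $O^+(\Lambda)\subset O(\Lambda)$. Put $H_\lambda=\Omega\cap\lambda^\perp$ and
$$
\cD'=\sum_{d\in\Delta'/\pm1}H_d,\qquad \cD''=\sum_{d\in\Delta''/\pm1}H_d,\qquad
\cD=\cD'+\cD'',\qquad\Omega^o=\Omega\setminus\cD .
$$
The Baily--Borel compactification $\cM^*$ of $\cM=\Omega/O^+(\Lambda)$ is a normal projective variety of dimension $20-r$. Its boundary $\cB$ consists of points and curves, indexed by the $O^+(\Lambda)$-orbits of primitive isotropic sublattices of rank $1$ and $2$ \cite{BB}.

An automorphic form $f$ of weight $p$ is a function of degree $-p$ on the cone over $\Omega$ that is $O^+(\Lambda)$-invariant up to a unitary character. Put $\|f\|^2=\langle x,\bar x\rangle^p|f(x)|^2$ and $\omega=-dd^c\log\langle x,\bar x\rangle$. Then $dd^c\log\|f\|^2=[{\rm div}f]-p\,\omega$, where brackets denote the current of integration.

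\section{$2$-elementary $K3$ surfaces and their degenerations}\label{s:2}

\subsection{The fixed curve}
The period map identifies the moduli space of type $M$ with $\Omega^o/O^+(\Lambda)$ \cite[Th.\,1.8]{Y1}. (The group in \cite{Y1} consists of the isometries of $\Lambda$ that extend to $\mathbb L_{K3}$. All of them do, since $O(M)$ surjects onto the isometry group of $A_M$ \cite[Th.\,3.6.3, Cor.\,1.5.2]{N1}.)

\begin{theorem}[{\cite[Th.\,4.2.2]{N2}}]\label{t:Nik}
Unless $(r,l,\delta)$ is $(10,10,0)$ or $(10,8,0)$, we have $X^\iota=C\amalg E_1\amalg\dots\amalg E_k$, with $C$ smooth and connected of genus $g$ and $E_i\cong\PP^1$.
\end{theorem}

The two excluded types are called \emph{exceptional}; neither satisfies $(*)$. We call $C$ the \emph{main component}.

\subsection{Degenerations}
Let $H_d^o\subset H_d$ be the set of points whose stabilizer in $O^+(\Lambda)$ is $\{\pm1,\pm s_d\}$. Near such a point, take coordinates $(s,z')$ in which $s_d$ acts by $(s,z')\mapsto(-s,z')$. We call the small discs $z'={\rm const}$ \emph{transversal discs}. The image of such a disc in $\cM$ is a disc $\varDelta$ with coordinate $t=s^2$.

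\begin{theorem}[{\cite[Prop.\,1.9, Th.\,2.6]{Y1}, \cite[proof of Th.\,5.2]{Y3}}]\label{t:family}
Let $g>0$ and let $d$ be a root. Then $H_d^o$ is open and dense in $H_d$. For each $\varDelta$ as above, there are a smooth threefold $\mathcal Z$, a proper holomorphic map $p\colon\mathcal Z\to\varDelta$ and a fibre-preserving involution $\iota$ with the following properties. The map $p$ has a single critical point $o$, which lies on $Z_0$ and is non-degenerate. For $t\ne0$, the fibre $(Z_t,\iota)$ is of type $M$ and has period $t\in\cM$.
\end{theorem}

\begin{lemma}\label{l:deg}
Assume $(*)$ and $g>0$. The main components of the $Z_t^\iota$, $t\neq0$, are fibres of a smooth surface $\mathcal C\to\varDelta$. Its central fibre $C_0$ is
\begin{itemize}
\item[(1)] irreducible with one node, if $d\in\Delta'$;
\item[(2)] a smooth curve of genus $g$, possibly with a $\PP^1$ attached at one node, if $d\in\Delta''$.
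\end{itemize}
\end{lemma}

\begin{proof}
Take coordinates at $o$ in which $p=z_1^2+z_2^2+z_3^2$ and $\iota$ is diagonal. As $\iota$ has no isolated fixed point on $Z_t$ for $t\ne0$, we may assume that it is $-1$ or ${\rm diag}(1,1,-1)$. Let $\mathcal C$ be the component of $\mathcal Z^\iota$ containing the main components. It is smooth, and $p|_{\mathcal C}$ is a submersion away from $o$ because $dp$ is invariant. So $C_0$ is connected of arithmetic genus $g$, and is smooth or has a single node.

In both cases $\iota$ reverses the orientation of the vanishing sphere in $Z_t$. The class $\nu$ of this sphere is therefore a root of $\Lambda$. The monodromy $s_\nu$ fixes the limit of the periods, which lies in $H_d^o$ for a suitable marking. Hence $\nu=\pm d$.

Blowing up $o\in Z_0$ gives a $K3$ surface $X'$ with an exceptional curve $E$ and an involution $\iota'$. The fixed locus of $\iota'$ consists of the normalization of $C_0$ and of rational curves; in particular $\iota'$ is anti-symplectic. Now $Z_0$ arises from each of $Z_t$ and $X'$ by collapsing a $2$-sphere. This gives equivariant isometries
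$$
H^2(Z_t,\Z)\supset\nu^\perp\;\cong\;H^2(Z_0,\Z)\;\cong\;E^\perp\subset H^2(X',\Z).
$$
The class of $E$ is invariant, so the anti-invariant lattice of $X'$ is $\Lambda'=\Lambda\cap d^\perp$. The index of $\Lambda'\oplus\Z d$ in $\Lambda$ is $2$ for $d\in\Delta'$ and $1$ for $d\in\Delta''$. Comparing determinants, we find that $\Lambda'$ has length $l+1$ and $l-1$, respectively.

Apply Theorem~\ref{t:Nik} to $X'$, whose invariant lattice has rank $r+1>10$. It shows that the normalization of $C_0$ has at most one non-rational component, and has total genus $g-1$ for $d\in\Delta'$ and $g$ for $d\in\Delta''$. Both assertions follow.
\end{proof}

\section{Anticanonical divisors and theta-characteristics}\label{s:3}

A \emph{theta-characteristic} on $C$ is a line bundle $L$ with $L^2\cong K_C$. Since theta-characteristics on $\PP^1$ have no sections, the next theorem implies Theorem~\ref{t:intro}.

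\begin{theorem}\label{t:theta}
Let $(X,\iota)$ be of non-exceptional type with $r\ge10$, and assume that $\iota$ acts trivially on ${\rm Pic}(X)$. If the main component $C$ carries a theta-characteristic $L$ with $h^0(L)\ge2$, then $(r,\delta)=(10,0)$.
\end{theorem}

\begin{proof}
Since $\deg L=g-1$ and $h^0(L)\ge2$, we have $g\ge3$. Hence $k>0$ by \eqref{e:gk}.

Let $\pi\colon X\to Y=X/\iota$ be the quotient. The surface $Y$ is smooth and projective, and $h^1(\cO_Y)=h^2(\cO_Y)=0$. We use the letters $C,E_i$ also for the images in $Y$, and let $B=C+\sum E_i\subset Y$ be the branch curve. Then
$$
X^\iota\sim-\pi^*K_Y,\qquad B\sim-2K_Y,
$$
and on $Y$ we have $E_i^2=-4$ and $K_Y\cdot E_i=2$.

\smallskip
\noindent{\bf Step 1 (a non-reduced anticanonical divisor).}
Let $s_0,s_1\in H^0(L)$ be independent. Adjunction gives the exact sequence
$$
0\to\cO_Y(K_Y)\to\cO_Y(-K_Y)\to K_B\to0,
$$
and $h^1(K_Y)=0$. So $s_0^2,\,s_0s_1,\,s_1^2$ extend to sections $a,b,c\in H^0(Y,-K_Y)$ that vanish on all the $E_i$. The section $b^2-ac$ of $\cO_Y(B)$ vanishes on $C+2\sum E_i$. This divisor is strictly larger than $B$, so $b^2=ac$.

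The rational function $b/a$ is non-constant, since it restricts to $s_1/s_0$. Its polar divisor $P$ thus has $h^0(P)\ge2$. Since $(b/a)^2a=c$ is holomorphic, $A={\rm div}(a)$ satisfies $A\ge2P$. Separating the components of odd multiplicity, write
$$
A=2A'+\sum_{i\in I}E_i+\Gamma,\qquad A'\ge P,
$$
where $\Gamma$ is reduced and has no component in common with $B$. From $A|_C=2\,{\rm div}(s_0)$ and $A\cdot E_i=-2$ we obtain:
\begin{itemize}
\item[(a)] the local intersection number $(\Gamma\cdot C)_x$ is even for every $x\in C$;
\item[(b)] $\Gamma\cdot E_i$ is even for every $i$.
\end{itemize}

\noindent{\bf Step 2 ($\Gamma=0$).}
Suppose that $\Gamma\ne0$, and let $T$ be the sum of $\Gamma$ and of those $E_i$ that meet $\Gamma$. Then $0<T<A$, because $A$ contains every $E_i$ and is not reduced. Hence
$$
h^0(K_Y+T)=h^0(T-A)=0,\qquad h^2(K_Y+T)=h^0(-T)=0,
$$
and Riemann--Roch gives $T\cdot(K_Y+T)<0$. Some component $G$ of $T$ therefore has
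$$
G\cdot(K_Y+T)=2p_a(G)-2+G\cdot(T-G)<0 .
$$
That is, $G\cong\PP^1$ and $G\cdot(T-G)\le1$. By (b), $G$ is not one of the $E_i$, so $G\subset\Gamma$.

If $(G\cdot B)_x$ is odd, then $x$ lies on $T-G$. This follows from (a) when $x\in C$, and from the definition of $T$ when $x\in E_i$. So there is at most one such point $x$. As $G\cdot B=-2\,G\cdot K_Y$ is even, there is none.

The equation of $B$ thus restricts to a square on $G\cong\PP^1$. Hence $\pi^{-1}(G)$ consists of two distinct smooth rational curves $G'$ and $\iota(G')$. They have the same class by hypothesis, which gives the contradiction $0\le G'\cdot\iota(G')=(G')^2=-2$.

\smallskip
\noindent{\bf Step 3 (half of the fixed curve).}
We now have
$$
X^\iota\sim\pi^*A=2D,\qquad D=\pi^*A'+\sum_{i\in I}E_i,\qquad h^0(X,D)\ge h^0(Y,P)\ge2 .
$$
Since $H^2(X,\Z)$ is unimodular and $M$ is primitive, each $\mu\in M^\vee$ has the form $\frac12(x+\iota^*x)=\frac12\pi^*y$, with $x\in H^2(X,\Z)$ and $y=\pi_*x$. Wu's formula gives $y^2\equiv K_Y\cdot y=-2D\cdot x\equiv0\bmod2$. So $\mu^2=y^2/2$ is an integer, and $\delta=0$.

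Numerically $D\equiv\frac12C+\frac12\sum E_i$. The curve $C\subset X$ is nef and big, since $C^2=2g-2>0$, and $\sum E_i$ is smooth. By the Kawamata--Viehweg theorem \cite[Th.\,2.64]{KM}, $K_X+D\sim D$ has no higher cohomology. Riemann--Roch and \eqref{e:gk} give
$$
2\le h^0(D)=2+\frac{(X^\iota)^2}{8}=2+\frac{2g-2-2k}{8}=2+\frac{10-r}{4},
$$
so $r\le10$.
\end{proof}

\begin{remark}
Step 3 can be reversed. If $M$ is non-exceptional and $(r,\delta)=(10,0)$, then Wu's formula gives $X^\iota\sim2D$. We have $h^0(D)=2$ and $h^0(-D)=h^1(-D)=0$, so $D|_C$ is a theta-characteristic with $h^0=2$. This exhibits the identically vanishing theta constant of \cite[Prop.\,9.2]{Y2}.
\end{remark}

\section{Igusa's modular form on the period domain}\label{s:4}

Put $N=2^{g-1}(2^g+1)$. For $a,b\in\{0,\frac12\}^g$ let
$$
\theta_{a,b}(z,\varSigma)=\sum_{n\in\Z^g}\exp\{\pi i\,{}^t(n+a)\varSigma(n+a)+2\pi i\,{}^t(n+a)(z+b)\}.
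$$
The pair $(a,b)$ is \emph{even} if $4\,{}^tab$ is even. Thus $\chi_g(\varSigma)$ is the product of $\theta_{a,b}(0,\varSigma)$ over the $N$ even pairs. The power $\chi_g^8$ is a Siegel modular form of weight $4N$ \cite[Lemma 10]{Ig}, with norm $\|\chi_g^8\|^2=(\det{\rm Im}\,\varSigma)^{4N}|\chi_g^8|^2$. Let $J\colon\Omega^o\to\mathcal A_g$ be the holomorphic map to the Siegel modular variety given by $\varOmega(X^\iota)$. Put
$$
\omega_g=-dd^c\log\det{\rm Im}\,\varSigma,\qquad v=\log J^*\|\chi_g^8\|^2 .
$$
Both are zero when $g=0$.

\begin{proposition}\label{p:chi}
Assume $(*)$ and $g>0$.
\begin{itemize}
\item[(1)] The function $v$ is bounded above and is not identically $-\infty$. On $\Omega^o$ we have $dd^cv\ge-4N\,J^*\omega_g$, with equality if $g\le2$.
\item[(2)] On a transversal disc to $H_d$ with $d\in\Delta'$,
$$
v\le2^{2g-1}\log|s|^2+O(\log\log|s|^{-1})\qquad(s\to0),
$$
with equality if $g\le2$.
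\item[(3)] If $g\le2$, then $v$ is bounded on a transversal disc to $H_d$ with $d\in\Delta''$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf (1)} The Siegel operator kills the theta constants with $a_1=\frac12$. So $\chi_g^8$ is a cusp form, and its norm is bounded. By Riemann's singularity theorem, $\chi_g$ vanishes at the period of a smooth connected curve only if the curve has a theta-characteristic with $h^0\ge2$. This never happens for $g\le2$. For any $g$, a very general point of $\Omega^o$ is orthogonal to no non-zero vector of $\Lambda$. There ${\rm Pic}(X)=M$, so $v$ is finite by Theorem~\ref{t:theta}. The rest is the Poincar\'e--Lelong formula.

{\bf (2)} By Lemma~\ref{l:deg}\,(1) and \cite[Cor.\,3.8]{Fa}, the main component has period matrix
$$
\varSigma(t)=\frac{\log t}{2\pi i}\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\begin{pmatrix}*&{}^tz_0\\z_0&\varSigma_0\end{pmatrix}+O(t).
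$$
Here $\varSigma_0$ is the period matrix of the normalization of $C_0$, and $z_0$ is the Abel--Jacobi image of the difference of the two points over the node. In particular $\log\det{\rm Im}\,\varSigma(t)=O(\log\log|t|^{-1})$.

Let $(a,b)$ be even, with $a=(a_1,a')$ and $b=(b_1,b')$. The leading terms of the theta series are those with $n_1=0$ if $a_1=0$, and those with $n_1=0,-1$ if $a_1=\frac12$. The last two contributions are equal by evenness. So, with a constant $c_0>0$,
$$
|\theta_{a,b}(0,\varSigma(t))|=
\begin{cases}
|\theta_{a',b'}(0,\varSigma_0)|+o(1)&(a_1=0),\\
|t|^{1/8}\,\{c_0\,|\theta_{a',b'}(z_0/2,\varSigma_0)|+o(1)\}&(a_1=\frac12).
\end{cases}
$$
There are $2^{2g-2}$ even pairs with $a_1=\frac12$, and $t=s^2$. This gives the inequality.

For $g=1$ the theta functions on the right are equal to $1$. For $g=2$ they are elliptic theta functions. The even ones do not vanish at $0$, and all four vanish only at $2$-torsion points. The point $z_0/2$ is not $2$-torsion, because the two points over the node are distinct. So equality holds for $g\le2$.

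{\bf (3)} By Lemma~\ref{l:deg}\,(2) and \cite[Cor.\,3.2]{Fa}, the period tends to that of a smooth curve of genus $g\le2$, where $\chi_g\ne0$.
\end{proof}

\section{The curvature equation for $\tau_M$}\label{s:5}

The next theorem is all that we use about analytic torsion. The semi-positive form $J^*\omega_g$ is extended trivially to $\Omega$, so it has no mass on $\cD$.

\begin{theorem}[{\cite[Sect.\,7]{Y1}, \cite[Ths.\,5.2 and 4.3]{Y3}}]\label{t:tau}
\mbox{}
\begin{itemize}
\item[(1)] The function $\log\tau_M$ is smooth on $\Omega^o$ and locally integrable on $\Omega$, and
$$
dd^c\log\tau_M=\frac{r-6}{4}\,\omega+J^*\omega_g-\frac14[\cD].
$$
\item[(2)] Let $Z\subset\cM^*$ be an irreducible projective curve meeting $\Omega^o/O^+(\Lambda)$. If $t$ is a coordinate on its normalization centred over a point of $\cB$, then $\log\tau_M=O(\log|t|^{-1})$ as $t\to0$.
\end{itemize}
\end{theorem}

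\section{The Borcherds lift of $F_\Lambda$}\label{s:6}

\subsection{Borcherds' theorem}
Put $m=r-10$ and $\sigma=m-8$, so that $\sigma$ is the signature of $\Lambda$. The metaplectic group $Mp_2(\Z)$ is generated by
$S=(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\sqrt\tau)$ and
$T=(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),1)$, and $M\Gamma_0(4)$ is the preimage of $\Gamma_0(4)$. The Weil representation on $\C[A_\Lambda]$ is the unitary representation with
$$
\rho(T)\e_\gamma=e^{\pi i\gamma^2}\e_\gamma,\qquad
\rho(S)\e_\gamma=i^{-\sigma/2}\,2^{-l/2}\sum_{\beta}e^{-2\pi i\langle\gamma,\beta\rangle}\e_\beta .
$$
We write $|_h$ for the slash operator of weight $\sigma/2$.

\begin{theorem}[{\cite[Th.\,13.3]{B1}}]\label{t:Bor}
Let $F=\sum c_\gamma(n)q^n\e_\gamma$ be holomorphic on the upper half-plane, meromorphic at the cusp and $O(\Lambda)$-invariant. Assume that $F|_h=\rho(h)F$ for all $h\in Mp_2(\Z)$ and that $c_\gamma(n)\in\Z$ for $n\le0$. Then $\Psi_\Lambda(\cdot,F)$ is a meromorphic automorphic form of weight $c_0(0)/2$ with divisor
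$$
\sum_{\lambda\in\Lambda^\vee/\pm1,\ \lambda^2<0}c_\lambda(\lambda^2/2)\,H_\lambda .
$$
In the tube domain at a cusp, for ${\rm Im}\,z$ in a Weyl chamber $W$ and $({\rm Im}\,z)^2\gg0$, it is a constant multiple of an exponential $e^{2\pi i\langle\varrho,z\rangle}$ times an absolutely convergent product. The factors are powers of $1-\zeta e^{2\pi i\langle\lambda,z\rangle}$ with $|\zeta|=1$ and $\langle\lambda,W\rangle>0$.
\end{theorem}

\subsection{Weight and divisor}

\begin{proposition}\label{p:Psi}
Assume $(*)$.
\begin{itemize}
\item[(1)] The form $\Psi=\Psi_\Lambda(\cdot,F_\Lambda)$ has weight $(2^g+1)(r-6)$ and divisor $\cD'+(2^g+1)\cD''$.
\item[(2)] If $r=18$ or $19$, then $\log\|\Psi\|\le O(\log|t|^{-1})$ on a disc in $\cM^*$ that crosses the boundary divisor transversally at a general point $t=0$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf (1)} Since $\theta(\tau)=\eta(2\tau)^5\eta(\tau)^{-2}\eta(4\tau)^{-2}$, we have
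$$
\phi(\tau)=\frac{\eta(2\tau)^{8+5m}}{\{\eta(\tau)\eta(4\tau)\}^{8+2m}}
=\sum_nc(n)q^n=q^{-1}+2(r-6)+O(q).
$$
The law $\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$ and the substitution $q\mapsto-q$ give
\begin{equation}\label{e:phi}
\phi|_S(\tau)=(2i)^{-\sigma/2}\phi(\tau/4),\qquad
\phi(\tau-\tfrac12)=-\eta(\tau)^{8+2m}\eta(2\tau)^{-16-m}.
\end{equation}
The group $M\Gamma_0(4)$ is generated by $T$, $S^2$ and $ST^4S^{-1}$. These multiply both $\phi$ and $\e_0$ by $1$, $i^{-\sigma}$ and $1$, respectively; for the last one, use \eqref{e:phi} and $\rho(T^4)=1$. Hence \eqref{e:F} is well defined and $F_\Lambda|_h=\rho(h)F_\Lambda$ for all $h$. Also $F_\Lambda$ is $O(\Lambda)$-invariant, since $O(\Lambda)$ fixes $\e_0$ and commutes with $\rho$.

The six cosets are represented by $1$, $ST^j$ $(0\le j\le3)$ and $V=S^{-1}T^2S$. We have
\begin{gather*}
\rho(ST^j)^{-1}\e_0=i^{\sigma/2}\,2^{-l/2}\sum_\gamma e^{-\pi ij\gamma^2}\e_\gamma,\\
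\rho(V)^{-1}\e_0=2^{-l}\sum_{\beta,\gamma}e^{2\pi i(\langle\gamma,\beta\rangle-\gamma^2)}\e_\beta=\e_{\bf 1}.
\end{gather*}
Summing over $j$ and using $2-(\sigma+l)/2=g$, we obtain
\begin{equation}\label{e:exp}
F_\Lambda=\phi\,\e_0+2^g\sum_{\gamma}\ \sum_{n\equiv2\gamma^2\ {\rm mod}\ 4}c(n)\,q^{n/4}\,\e_\gamma+\phi|_V\,\e_{\bf 1}.
\end{equation}
Since $V\tau=-\frac12-\frac1{4\tau-2}$, the second formula in \eqref{e:phi} shows that $\phi|_V$ is a constant multiple of
$$
\eta(4\tau)^{8+2m}\eta(2\tau)^{-16-m}=q^{m/4}(1+O(q)).
$$
For $m=0$ the constant is $-16$. By $(*)$, either $m>0$, or $m=0$ and ${\bf 1}\ne0$. So Theorem~\ref{t:Bor} applies, and the last term of \eqref{e:exp} affects neither the weight nor the divisor.

We read off $c_0(0)=2(r-6)(1+2^g)$. The polar terms are $q^{-1}\e_0$ and $2^gq^{-1/4}\e_\gamma$ for $\gamma^2\equiv-\frac12\bmod2$. The vectors of $\Lambda^\vee$ of norm $-\frac12$ are the $d/2$ with $d\in\Delta''$. So the divisor is $\cD+2^g\cD''$.

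{\bf (2)} Use tube coordinates $z_1$ (if $r=19$) or $(z_1,z_2)$ (if $r=18$), each in the upper half-plane, in which the boundary divisor is ${\rm Im}\,z_1=\infty$. On the disc, ${\rm Im}\,z_1$ is comparable to $\log|t|^{-1}$ and $z_2$ stays in a compact set. There are only finitely many Weyl chambers, because an isotropic lattice of rank two has finitely many vectors of each non-zero norm. So a single product expansion is valid for small $t$. In it, no $|e^{2\pi i\langle\lambda,z\rangle}|$ increases with ${\rm Im}\,z_1$. The product thus stays bounded, and $\log\|\Psi\|\le O({\rm Im}\,z_1)$.
\end{proof}

\section{The formula for $\tau_M$}\label{s:7}

Assume $(*)$. Theorem~\ref{t:main} says that the $O^+(\Lambda)$-invariant function
$$
u=4N\log\tau_M+2^{g-1}\log\|\Psi\|^2+v
$$
is a finite constant on $\Omega^o$.

We use a standard fact on Lelong numbers \cite{Si}, \cite[Ch.\,III]{De}. If $h$ is plurisubharmonic, then the part of $dd^ch$ carried by $\cD$ has the form $\sum m_d[H_d]$. The coefficient $m_d\ge0$ equals $\liminf_{s\to0}h/\log|s|^2$ on almost every transversal disc to $H_d$.

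\begin{proposition}\label{p:psh}
The function $u$ extends to a plurisubharmonic function on $\Omega$, not identically $-\infty$. If $g\le2$, the extension is pluriharmonic.
\end{proposition}

\begin{proof}
The question is local. Let $f$ be a local equation of $\cD'$, and put
$$
w=4N\log\tau_M+2^{g-1}\log\|\Psi\|^2+2^{2g-1}\log|f|^2 .
$$
Since $N=2^{g-1}+2^{2g-1}$, Theorem~\ref{t:tau}\,(1) and Proposition~\ref{p:Psi}\,(1) give
$$
dd^cw=4N\,J^*\omega_g .
$$
This settles the case $g=0$, where $\cD'=0$ and $v=0$. In general it shows that $w$ is plurisubharmonic and that all its coefficients $m_d$ vanish.

By Proposition~\ref{p:chi}\,(1), the function
$$
h=w+v=u+2^{2g-1}\log|f|^2
$$
is plurisubharmonic off $\cD$, is not identically $-\infty$, and is locally bounded above near $\cD$. So it extends plurisubharmonically across $\cD$. By Proposition~\ref{p:chi}\,(2), its coefficients satisfy $m_d\ge2^{2g-1}$ for $d\in\Delta'$. Hence $dd^ch\ge2^{2g-1}[\cD']$, which means $dd^cu\ge0$. If $g\le2$, the three parts of Proposition~\ref{p:chi} give $dd^ch=2^{2g-1}[\cD']$, which means $dd^cu=0$.
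\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Regard $u$ as a function on $\cM$. We must show that it is constant. This is clear for $r=20$, where $\cM$ is a point.

\smallskip
\noindent{\bf Case 1 ($r\le17$).}
Here $\cB$ has codimension at least $2$ in $\cM^*$. Any two points of $\cM$ therefore lie on a connected complete intersection curve that avoids $\cB$. On such a curve $u$ is constant by the maximum principle.

\smallskip
\noindent{\bf Case 2 ($r=18,19$).}
Here $g\le2$ by \eqref{e:gk}, so $u$ is pluriharmonic. Let $Z=\cM^*$ if $r=19$, and let $Z$ be a general hyperplane section of $\cM^*$ if $r=18$. Then $Z$ is a smooth connected curve transversal to $\cB$.

Let $t$ be a coordinate on $Z$ centred at $x\in Z\cap\cB$. By Theorem~\ref{t:tau}\,(2), Proposition~\ref{p:Psi}\,(2) and the upper bound for $v$, we have $u\le O(\log|t|^{-1})$. By B\^ocher's theorem, $u-\alpha_x\log|t|^2$ is harmonic across $x$, where $\alpha_x$ is the integral of $d^cu$ over a small loop around $x$.

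By Lemma~\ref{l:bd} below, the boundary divisor is irreducible, so these loops are homologous in the smooth locus of $\cM$. Since $d^cu$ is closed, the $\alpha_x$ are all equal. Their sum is zero by Stokes' theorem, so they all vanish. Thus $u$ is harmonic on the compact curve $Z$, and hence constant on it. For $r=18$, any two general hyperplane sections meet in $\cM$, and such sections cover a dense set. So $u$ is constant on $\cM$.

\smallskip
The formula now holds with $C_M=e^{-u}$.
\end{proof}

\section{Appendix: the boundary for $r=18,19$}\label{s:8}

The following is \cite[Prop.\,11.7]{Y2}, with a proof that does not list the lattices.

\begin{lemma}\label{l:bd}
If $n=20-r$ is $1$ or $2$, then the primitive isotropic sublattices $I\subset\Lambda$ of rank $n$ form at most one $O^+(\Lambda)$-orbit. Hence $\cB$ has at most one component of codimension one.
\end{lemma}

\begin{proof}
Take a primitive $e\in I$ and write $\langle e,\Lambda\rangle=\mu\Z$ with $\mu>0$. Since $2\Lambda^\vee\subset\Lambda$, we have $\mu\in\{1,2\}$. Choose $f\in\Lambda$ with $\langle e,f\rangle=\mu$, taking $f\in2\Lambda^\vee$ if $\mu=2$. For $P=\Z e+\Z f$ we have $\langle P,\Lambda\rangle\subset\mu\Z$, and $\mu^{-1}\langle\ ,\ \rangle$ is unimodular on $P$. So $\Lambda=P\oplus P^\perp$ and $I=\Z e\oplus(I\cap P^\perp)$. After adding a multiple of $e$ to $f$, the Gram matrix of $P$ is one of
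$$
\mathbb U=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathbb U(2)=\begin{pmatrix}0&2\\2&0\end{pmatrix},\qquad
\mathbb W=\begin{pmatrix}0&2\\2&2\end{pmatrix}.
$$
If $n=1$, then $P^\perp=\Z f'\cong\langle2\rangle$. If $n=2$, the same argument gives a basis $e',f'$ of $P^\perp$ with one of these Gram matrices and with $I=\Z e+\Z e'$.

Suppose that one summand, say $P$, is $\mathbb U(2)$ and that the other is $\mathbb W$ or $\langle2\rangle$. Replace $f,f'$ by $f+f',\,f'-e$, and also $e'$ by $e'-e$ if $n=2$. This turns $\mathbb U(2)$ into $\mathbb W$ and changes neither $I$ nor the other Gram matrix. So we may assume that $\mathbb U(2)$ occurs only if $\delta=0$, while $\mathbb W$ occurs only if $\delta=1$. The number of summands $\mathbb U$ is determined by $l$.

The pair $(\Lambda,I)$ is thus determined by $\Lambda$ up to isometry, so $O(\Lambda)$ is transitive on the $I$. The isometry $(-1_P)\oplus1_{P^\perp}$ preserves $I$ and does not lie in $O^+(\Lambda)$. Hence $O^+(\Lambda)$ is transitive too.
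\end{proof}

\end{document}
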